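# Doubling measures on conical limit sets: a sharp growth criterion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb D$ be the unit disc with hyperbolic distance $d$ of curvature $-1$. Let $|\cdot|$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. For a Fuchsian group $G$ put $\rho(z)=d(z,G0)$. The conical limit set is
$$L_c(G)=\{\xi\in\mathbb T:\ \liminf_{r\to1}\rho(r\xi)<\infty\}.$$

A probability measure $\mu$ on $\mathbb T$ is *$M$-doubling* if $\mu(I)\le M\mu(J)$ for all adjacent arcs $I,J$ of equal length. It is *symmetric* if in addition $\mu(I)/\mu(J)\to1$ uniformly as $|I|\to0$. A set *carries* $\mu$ if it has $\mu$-measure one.

The doubling probability measures are exactly the measures $\mu_\varphi(E)=|\varphi(E)|$, where $\varphi$ is a quasiconformal self-map of $\mathbb D$. By [JW, §3],
$$L_c(\varphi G\varphi^{-1})=\varphi(L_c(G)),\qquad\text{so}\qquad |L_c(\varphi G\varphi^{-1})|=\mu_\varphi(L_c(G)).\tag{1}$$

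### Previous results

By the Hopf–Tsuji–Sullivan theorem, $|L_c(G)|$ is $0$ if $\mathbb D/G$ has a Green's function and $1$ otherwise.

Jones and Ward [JW] found one group with $|L_c(G)|=0$ whose conical limit set carries a doubling measure. It is the covering group of the complement of the middle-thirds Cantor set. They deduced that every $\lambda\in[0,1]$ is the measure of the conical limit set of some quasiconformal group. Their example has $\frac12\le\dim L_c(G)<1$, and its dilatation is an unspecified constant depending on several large parameters.

As far as I can recall, without access to the literature, this remains the best result on the question. The later work I know treats neighbouring problems: dimensions and exponents of quasiconformal groups (Anderson, Bonfert-Taylor, Taylor), escaping geodesics (Fernández–Melián), and thick and thin sets for doubling measures (Staples–Ward, Ojala–Rajala–Suomala).

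### New results

Let $V(R)$ be the area of the ball $\{\rho\le R\}/G$ in $\mathbb D/G$, and put
$$h(G)=\liminf_{R\to\infty}\frac{\log V(R)}R.$$
Every Fuchsian group has $0\le h(G)\le1$, and $h(G)$ does not depend on the base point. The Jones–Ward phenomenon occurs whenever this growth rate is not maximal.

**Theorem A.** *Let $G$ be any Fuchsian group with $h(G)<a<1$.*

1. *$L_c(G)$ carries an $M(a)$-doubling measure $\mu$. The constant depends only on $a$, and $M(a)=1+O(a)$ as $a\to0$. Moreover, $g_*\mu\le C_g\mu$ for every $g\in G$.*
2. *If $h(G)=0$, then for every $M>1$ the set $L_c(G)$ carries a symmetric $M$-doubling measure.*

The condition $h(G)<1$ holds whenever the injectivity radius of $\mathbb D/G$ is bounded above. This includes the Jones–Ward group and every nontrivial normal subgroup of a cocompact group (§5).

A quasiconformal self-map of $\mathbb D$ is *asymptotically conformal* if its Beltrami coefficient tends to $0$ as $|z|\to1$.

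**Theorem B.**

1. *Suppose $|L_c(G)|=0$ and $h(G)<a<1$. For every $\lambda\in[0,1]$, the group $G$ has a $K(a)$-quasiconformal conjugate $\Gamma$ with $|L_c(\Gamma)|=\lambda$, each element of which is bi-Lipschitz on $\mathbb T$. Here $K(a)=1+O(a)$ as $a\to0$.*
2. *For every $K>1$ and every $\lambda\in[0,1]$ there is a $K$-quasiconformal group $\Gamma$ of asymptotically conformal maps with $|L_c(\Gamma)|=\lambda$. All these groups can be taken conjugate to one fixed Fuchsian group.*

**Theorem C.** *For every $s>0$ there is a Fuchsian group $G$ such that $\dim L_c(G)\le s$ and $L_c(G)$ carries a doubling measure.*

**Theorem D.** *Let $\beta(R)\ge0$ satisfy $\beta(R)=o(R)$. There is a Fuchsian group $G$ of the first kind with $V(R)\le e^{R-\beta(R)}$ for all large $R$, such that $\mu(L_c(G))=0$ for every doubling measure $\mu$.*

These results are optimal in three respects:

- Theorem B(2) fails for $K=1$, by the zero–one law.
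- Theorem C fails for $s=0$, by (2) below.
- By Theorem D, the hypothesis of Theorem A cannot be relaxed to any bound of the form $V(R)\le e^{R-o(R)}$.

I do not characterize all groups whose conical limit set carries a doubling measure.

### Method and credits

The measure in Theorem A(1) is the visual measure of a smoothed version of the metric $e^{-a\rho}ds$. The inequality $a<1$ makes this measure doubling, and the inequality $a>h(G)$ makes almost every geodesic return.

Weights of this form go back to Floyd and to Bonk–Heinonen–Koskela. The resulting flow is a Gaussian thermostat, as studied by Wojtkowski. The convex combination used for Theorem B is from [JW]. Theorem C uses Kahane's singular doubling measures and the familiar device of deforming reflection groups. Theorem D uses a drift inequality in the style of Eskin–Margulis–Mozes.

## 2. Preliminaries

I use three standard facts. The first two follow from [BA], [C], [GS] after lifting by $z\mapsto e^{iz}$. The third is from [AB].

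**(Q1)** If $\varphi$ is $K$-quasiconformal and $\varphi(0)=0$, then $\mu_\varphi$ is doubling, with a constant that depends only on $K$ and tends to $1$ as $K\to1$. If $\varphi$ is asymptotically conformal, then $\mu_\varphi$ is symmetric.

**(Q2)** Every $M$-doubling measure equals $\mu_\varphi$ for a $K$-quasiconformal $\varphi$, where $K$ depends only on $M$ and $K=1+O(M-1)$ as $M\to1$. If the measure is symmetric, this $\varphi$ is asymptotically conformal.

**(Q3)** Let $\varphi^\nu$ be the quasiconformal self-map of $\mathbb D$ with Beltrami coefficient $\nu$ that fixes $0$ and $1$. If $\|\nu_n\|_\infty\le k<1$ and $\nu_n\to\nu$ almost everywhere, then $\varphi^{\nu_n}\to\varphi^\nu$ uniformly on $\overline{\mathbb D}$.

Repeated bisection shows that an $M$-doubling measure satisfies
$$\mu(J)\le C(|J|/|I|)^{\alpha_0}\mu(I)\quad\text{for arcs }J\subset I,\qquad \alpha_0=\log_2(1+1/M).\tag{2}$$
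In particular, sets of positive measure have dimension at least $\alpha_0$.

For an arc $I$ with midpoint $\xi_I$, write $z_I=(1-|I|)\xi_I$.

**Lemma 1.** *For $w\in\mathbb D$ and $n\ge1$, define the open set*
$$U_n(w)=\{\xi\in\mathbb T:\ d(r\xi,Gw)<1\text{ for some }r\in(1-1/n,1)\}.$$
*Then $\mu(L_c(G)\setminus U_n(w))=0$ for every doubling measure $\mu$.*

*Proof.* If $\xi\in L_c(G)$, then some points $w_i\in Gw$ tend to $\xi$ nontangentially. For large $i$, the arc of length $c(1-|w_i|)$ centred at $w_i/|w_i|$ lies in $U_n(w)$. This arc is within distance $C_\xi(1-|w_i|)$ of $\xi$. By doubling, $\xi$ is not a $\mu$-density point of $\mathbb T\setminus U_n(w)$. The density theorem for $\mu$ finishes the proof. ∎

## 3. Visual measures of conformal metrics

Gradients, Laplacians and norms are hyperbolic. Fix $0<\kappa<1$ and $0<\varepsilon\le B$. Let $f\in C^\infty(\mathbb D)$ satisfy
$$|\nabla f|\le\kappa,\qquad \Delta f\ge-\kappa,\qquad |\nabla^if|\le\varepsilon\quad(i=1,2,3).\tag{3}$$
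A *ray* is a curve $\gamma:[0,\infty)\to\mathbb D$ of hyperbolic unit speed whose velocity $v$ and normal $n=iv$ satisfy
$$\nabla_tv=kn,\qquad k=\langle\nabla f,n\rangle.\tag{4}$$
Rays are reparametrized geodesics of $e^fds$, but we use only equation (4). This equation is invariant under time reversal.

**Proposition 2.** *Every ray converges to a point of $\mathbb T$ and stays within bounded distance of the radius ending there. Let $\mu_p$ be the distribution of the endpoint of a ray from $p$ with uniformly distributed initial direction. Then:*

1. *$\mu_0$ is $(1+C\varepsilon)$-doubling, where $C=C(\kappa,B)$;*
2. *$\mu_p\le C_{p,q}\,\mu_q$ for all $p,q\in\mathbb D$.*

*Proof.* In Steps 1–4, constants depend only on $\kappa$ and $B$. Let $\gamma(t,\theta)$ be the ray from $p$ with initial angle $\theta$. Let $(r,\vartheta)$ be hyperbolic polar coordinates about $p$.

**Step 1: rays are nearly radial.** Let $\alpha$ be the angle from $\partial_r$ to $v$. It tends to $0$ as $t\to0$. With primes denoting $\partial_t$,
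$$r'=\cos\alpha,\qquad \vartheta'\sinh r=\sin\alpha,\qquad \alpha'=k-\coth r\sin\alpha.$$
Hence $(\sinh r\sin\alpha)'=k(\cosh r)'$. As long as $\cos\alpha>0$, integration gives
$$|\sin\alpha|\le\min(\kappa,\varepsilon)\tanh(r/2).$$
By continuity this holds for all $t>0$, and $\cos\alpha\ge\sqrt{1-\kappa^2}$.

So the ray crosses the circle of radius $r$ exactly once, at a time $t_r(\theta)\ge r$ and at a polar angle $\Theta_r(\theta)$. Both are smooth in $\theta$, and $\Theta_r$ has degree one. Since
$$|\partial_r\Theta_r|=|\tan\alpha|/\sinh r\le C\varepsilon e^{-r},$$
there is a limit $\Theta_\infty$, and
$$|\Theta_r-\Theta_\infty|\le C_1\varepsilon e^{-r}.\tag{5}$$
This proves the first assertion of the proposition. In the coordinate $\vartheta$ we have $\mu_p=(\Theta_\infty)_*(d\theta/2\pi)$.

**Step 2: the variational equation.** Write
$$\partial_\theta\gamma=xv+jn,\qquad \nabla_\theta v=\omega n,\qquad b=\langle\nabla f,v\rangle,\qquad H=\nabla^2f.$$
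The identity $\nabla_t\partial_\theta\gamma=\nabla_\theta v$ gives $x'=kj$ and $j'=\omega-kx$. Curvature $-1$ gives $\omega'=j+\partial_\theta k$. Also
$$\partial_\theta k=xH(v,n)+jH(n,n)-b\omega,\qquad k'=H(v,n)-bk,\qquad b'=H(v,v)+k^2.$$
Put $y=\omega-kx+bj$ and $Q=1+\Delta f$. Substitution yields
$$j'=y-bj,\qquad y'=Qj,\qquad j(0)=0,\quad y(0)=1.\tag{6}$$
Here $|b|<1$ and $1-\kappa\le Q\le1+2B$.

Let $s$ solve
$$s'=1-bs-Qs^2,\qquad s(0)=0.$$
The right side is at least $\frac12$ for small $s\ge0$ and is negative for large $s$. Thus $0<s\le C$ for $t>0$, and $s\ge c>0$ for $t\ge1$. The solution of (6) is $y=\exp\int_0^tQs$, $j=sy$.

In particular $y$ increases, and $y'\ge cy$ for $t\ge1$. Therefore
$$\int_0^ty\le Cy(t)\qquad(t\ge0).\tag{7}$$
Since $x(0)=0$, we get $|x|\le C\varepsilon y$, and then $|\omega|+|\partial_\theta\gamma|\le Cy$. As $\partial_\theta b=H(\partial_\theta\gamma,v)+\omega k$, condition (3) gives
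$$|\partial_\theta b|+|\partial_\theta Q|\le C\varepsilon y.$$

Put $\sigma=\partial_\theta\log s$. The function $s/t$ is smooth and equals $1$ at $t=0$, so $\sigma\to0$ as $t\to0$. Differentiating $(\log s)'=1/s-b-Qs$ in $\theta$ gives
$$\sigma'=-(1/s+Qs)\sigma-\partial_\theta b-s\,\partial_\theta Q.$$
The coefficient of $\sigma$ is negative, so (7) gives $|\sigma|\le C\varepsilon\int_0^ty\le C\varepsilon y$. Likewise
$$\partial_\theta\log y=\int_0^ts(\partial_\theta Q+Q\sigma)=O(\varepsilon y).$$
Finally, $(\log j)'=1/s-b$. So for $t\ge1$,
$$j\asymp y,\qquad |\partial_\theta\log j|\le C\varepsilon j,\qquad |\partial_t\log j|\le C.\tag{8}$$

**Step 3: distortion on circles.** Let $r\ge1$. The curve $\theta\mapsto\gamma(t_r(\theta),\theta)$ has velocity $(x+dt_r/d\theta)v+jn$. This is orthogonal to $\partial_r=v\cos\alpha-n\sin\alpha$. Hence
$$\frac{dt_r}{d\theta}=j\tan\alpha-x=O(\varepsilon j),\qquad \sinh r\,\frac{d\Theta_r}{d\theta}=\frac j{\cos\alpha}>0.\tag{9}$$
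So $\Theta_r$ is a diffeomorphism of the circle.

Along this curve, (8) and (9) give $\frac d{d\theta}\log j=O(\varepsilon j)$. Also
$$\frac{d\alpha}{d\theta}=\omega+k\frac{dt_r}{d\theta}-\frac{j\coth r}{\cos\alpha}=O(j).$$
Since $\tan\alpha=O(\varepsilon)$, it follows that $\frac d{d\theta}\log\cos\alpha=O(\varepsilon j)$.

The measure $(\Theta_r)_*(d\theta/2\pi)$ has density $D_r=\sinh r\cos\alpha/(2\pi j)$ with respect to $d\vartheta$. Dividing the two logarithmic derivative estimates by $d\Theta_r/d\theta$, we obtain
$$\Big|\frac d{d\vartheta}\log D_r\Big|\le C\varepsilon e^r.\tag{10}$$

**Step 4: doubling.** Let $I,J$ be adjacent arcs of angular length $\ell\le\pi$. Put $A=\max(e\pi,4C_1B)$ and $r=\log(A/\ell)\ge1$. Then
$$\eta:=C_1\varepsilon e^{-r}=C_1\varepsilon\ell/A\le\ell/4.$$
Let $I^+$ and $I^-$ be obtained by lengthening and shortening $I$ by $\eta$ at each end. By (5),
$$\int_{I^-}D_r\,d\vartheta\le\mu_p(I)\le\int_{I^+}D_r\,d\vartheta,\tag{11}$$
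and the same holds for $J$. By (10), $\log D_r$ oscillates by at most $C\varepsilon$ on $I^+\cup J^+$. Therefore
$$\frac{\mu_p(I)}{\mu_p(J)}\le\frac{\ell+2\eta}{\ell-2\eta}\,e^{C\varepsilon}\le1+C'\varepsilon.$$
Taking $p=0$ proves (1) of the proposition.

**Step 5: changing the base point.** By Step 3, each $z\ne p$ lies on exactly one ray from $p$. Let $j_p(z)$ be the value of $j$ there. The derivative in the direction $n$ is $j^{-1}(\partial_\theta-x\partial_t)$. So (8) gives, uniformly in $p$,
$$|\nabla\log j_p|\le C\quad\text{on }\{d(p,\cdot)\ge1\}.\tag{12}$$

In Step 4 we had $\ell\sinh r\asymp1$. The points at radius $r$ over $I$ lie within a distance of $z_I$ that is bounded in terms of $p$. Hence (11) and (12) give, for short arcs $I$,
$$\mu_p(I)\asymp1/j_p(z_I),\tag{13}$$
with constants depending on $p$.

Suppose the ray from $p$ reaches $z$ at time $T$. Let $(\tilde\jmath,\tilde y)$ be the solution of (6) for the reversed ray from $z$. Then
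$$(j^*,y^*)(t)=(-\tilde\jmath(T-t),\ \tilde y(T-t))$$
solves the same linear system as $(j,y)$. Since $b=(f\circ\gamma)'$, the quantity $e^f(jy^*-j^*y)$ is constant along the ray. Evaluating it at both ends gives
$$e^{f(p)}j_z(p)=e^{f(z)}j_p(z).$$
Consequently
$$\frac{j_p(z)}{j_q(z)}=e^{f(p)-f(q)}\frac{j_z(p)}{j_z(q)}.$$
By (12) with base point $z$, this ratio is bounded above and below as $|z|\to1$. Now (13) gives $\mu_p(I)\le C_{p,q}\mu_q(I)$ for all short arcs, and hence for all Borel sets. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A(1)

**The weight.** Let $\psi(r)=2\log\cosh(r/2)$. Then
$$0\le\psi'<1,\qquad r-\log4\le\psi(r)\le r,\qquad \psi''+\psi'\coth r=1.$$
The function
$$u_0(z)=\psi(\rho(z))=\min_{g\in G}\psi(d(z,g0))$$
is $G$-invariant and $1$-Lipschitz. Locally it is a minimum of finitely many smooth functions with Laplacian $1$. So $\Delta u_0\le1$ in the sense of distributions.

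Choose $\tau\in(0,1]$ and $\kappa<1$, depending only on $a$, with $a\cosh\tau\le\kappa$. For $a\le\frac12$ take $\tau=\frac12$ and $\kappa=\frac34$. Let $\chi(z,w)\ge0$ be a smooth kernel that depends only on $d(z,w)$, vanishes for $d(z,w)\ge\tau$, and has integral $1$ in $w$. Put
$$u(z)=\int\chi(z,w)u_0(w)\,dA(w).$$
Then $u$ is smooth and $G$-invariant, and $|u-\rho|\le3$. It has three further properties.

- $\Delta u\le1$, because $\Delta_z\chi=\Delta_w\chi$.
- $|\nabla u|\le\cosh\tau$. Indeed, let $T_t$ be translation by $t$ along a geodesic through $z$. Then $u(T_tz)=\int\chi(z,w)u_0(T_tw)\,dA(w)$, and $d(T_tw,w)\le|t|\cosh\tau$ on the support of the integrand.
- $|\nabla^iu|\le C(\tau)$ for $i=1,2,3$, because $\nabla^iu(z)=\int\nabla_z^i\chi(z,w)\,(u_0(w)-u_0(z))\,dA(w)$.

Thus $f=-au$ satisfies (3) with $B=C(\tau)$ and $\varepsilon=aB$. Let $\mu=\mu_0$. Proposition 2 gives the stated doubling constant. Since $f$ is $G$-invariant, it also gives $g_*\mu=\mu_{g0}\le C_g\mu$.

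**Recurrence.** Equation (4) defines a complete flow $\Phi_t$ on $G\backslash T^1\mathbb D$. Its generator is $X+kZ$, where $X$ generates the geodesic flow and $Z$ generates rotation of the fibres. Both $X$ and $Z$ preserve Liouville measure $dL$, and
$$\operatorname{div}\big(e^f(X+kZ)\big)=e^f(Xf+Zk)=e^f\big(\langle\nabla f,v\rangle-\langle\nabla f,v\rangle\big)=0.$$
So $\Phi_t$ preserves $dm=e^fdL$.

Regard $\rho$ as a function of the foot point of a vector, and let $S_R=\{R-1\le\rho\le R\}$. Then $m(S_R)\le Ce^{-aR}V(R)$. Since $a>h(G)$,
$$\liminf_{R\to\infty}m(S_R)=0.$$

For a positive integer $R_0$, let $W$ be the set of vectors $v$ such that $\rho(v)\le R_0$, $\rho(\Phi_nv)>R_0$ for all integers $n\ge1$, and $\rho(\Phi_nv)\to\infty$. The sets $\Phi_nW$, $n\ge0$, are pairwise disjoint.

Along an orbit, $\rho$ changes by at most $1$ in unit time. So for $R>R_0+1$, every orbit starting in $W$ meets $S_R$ at an integer time. Hence
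$$m(W)\le\sum_{n\ge0}m(W\cap\Phi_{-n}S_R)=\sum_{n\ge0}m(\Phi_nW\cap S_R)\le m(S_R).$$
It follows that $m(W)=0$.

Every forward orbit with $\rho\to\infty$ meets one of these countably many sets $W$ at an integer time. So almost every ray satisfies $\liminf\rho(\gamma(t))<\infty$. By Proposition 2, such a ray ends in $L_c(G)$. Fubini's theorem gives a point $p$ with $\mu_p(L_c(G))=1$. Since $\mu_0\le C\mu_p$, also $\mu_0(L_c(G))=1$. ∎

### Proof of Theorem A(2)

Let $U_n=U_n(0)$. These open sets decrease, and $\bigcap U_n\subset L_c(G)$.

Fix a small $k_0>0$. By Theorem A(1), (Q2) and Lemma 1, there are Beltrami coefficients $\nu_n$ with
$$\|\nu_n\|_\infty\le k_0/n,\qquad |\varphi^{\nu_n}(U_n)|=1.$$

We choose radii $0=r_1<r_2<\cdots$ inductively. Given $r_1,\dots,r_n$, let $\nu^{(n)}$ equal $\nu_i$ on $\{r_i\le|z|<r_{i+1}\}$ for $i<n$, and equal $\nu_n$ on $\{|z|\ge r_n\}$.

The map $\varphi^{\nu^{(n)}}\circ(\varphi^{\nu_n})^{-1}$ is conformal near $\mathbb T$. By reflection it restricts to an analytic diffeomorphism of $\mathbb T$. Hence $|\varphi^{\nu^{(n)}}(U_n)|=1$. Choose a finite union of arcs $A_n\subset U_n$ with $|\varphi^{\nu^{(n)}}(A_n)|>1-2^{-n}$.

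By (Q3), there is $r_{n+1}\in(\max(r_n,1-1/n),1)$ such that
$$|\varphi^\nu(A_n)|>1-2^{-n}$$
for every $\nu$ with $\|\nu\|_\infty\le k_0$ that agrees with $\nu^{(n)}$ on $\{|z|<r_{n+1}\}$. This completes the induction.

Now let $\nu=\nu_n$ on $\{r_n\le|z|<r_{n+1}\}$ for every $n$, and put $\mu=\mu_{\varphi^\nu}$. Then $\mu(U_n)>1-2^{-n}$ for all $n$, so $\mu(\bigcap U_n)=1$. The map $\varphi^\nu$ is asymptotically conformal. By (Q1), $\mu$ is symmetric, and it is $M$-doubling if $k_0$ is small enough. ∎

### Proof of Theorem B

(1) Take $\mu$ from Theorem A(1) and put $\mu^\lambda=\lambda\mu+(1-\lambda)|\cdot|$. This measure is $M(a)$-doubling and gives $L_c(G)$ mass $\lambda$. Write $\mu^\lambda=\mu_\varphi$ using (Q2), and put $\Gamma=\varphi G\varphi^{-1}$. By equation (1), $|L_c(\Gamma)|=\lambda$.

The dilatation of each element of $\Gamma$ is at most the square of the dilatation of $\varphi$. For every $g\in G$ and every arc $I$ we have $\mu^\lambda(gI)\le C_g'\mu^\lambda(I)$. So every element of $\Gamma$, and also its inverse, is Lipschitz on $\mathbb T$.

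(2) Let $G$ be the kernel of a surjection from the fundamental group of a closed hyperbolic surface onto $\mathbb Z^3$. Then $V(R)=O(R^3)$, so $h(G)=0$. A $\mathbb Z^3$-cover of a closed surface has a Green's function [R], [LS], so $|L_c(G)|=0$.

Repeat the construction in (1) with the measure of Theorem A(2), taking $M$ close to $1$. Then $\mu^\lambda$ is symmetric and $M$-doubling. By (Q2), $\varphi$ is asymptotically conformal and $\sqrt K$-quasiconformal. The group $\Gamma$ therefore has the required properties. ∎

## 5. Groups with $h(G)<1$

Statements like the next one are known as growth tightness (Grigorchuk–de la Harpe, Sambusetti). I include a proof and claim no novelty for it.

**Lemma 3.** *Suppose there is $L$ such that every point of $\mathbb D$ is moved a distance at most $L$ by some nontrivial element of $G$. Then $h(G)<1$.*

*Proof.* After conjugating, assume that $0$ has trivial stabilizer. The Dirichlet domain $F$ centred at $0$ is convex. Its interior contains no closed disc of radius $L$, and $V(R)=\operatorname{area}(F\cap B(0,R))$.

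For an arc $I$ put $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. Let $b$ be a large integer. We claim that every $b$-adic arc $I\ne\mathbb T$ has a child $I'$ with $S(I')\cap F=\emptyset$.

Suppose not. Pick a point of $F\cap S(I')$ for each child $I'$, and join consecutive points by geodesic segments. These segments have Euclidean diameter at most $C|I|/b$. The set $F$ contains them, together with all radial segments from $0$ to them. So $F$ contains
$$\{r\xi:\ \xi\text{ in the middle half of }I,\ \ 0\le r\le1-C'|I|/b\}.$$
If $b=b(L)$ is large, this sector contains the disc of radius $L+1$ about $(1-|I|/\sqrt b)\xi_I$. This contradiction proves the claim.

Hence at most $b(b-1)^{n-1}$ arcs $I$ of generation $n$ have $S(I)\cap F\neq\emptyset$. The part of $F$ where $b^{-n-1}\le1-|z|\le b^{-n}$ therefore has area $O((b-1)^n)$. So $h(G)\le\log(b-1)/\log b<1$. ∎

The lemma applies to every nontrivial normal subgroup of a cocompact group: use the conjugates of one nontrivial element.

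It also applies to the Jones–Ward surface $\overline{\mathbb C}\setminus\mathcal C$, where $\mathcal C$ is the middle-thirds set. Suppose $\delta=\operatorname{dist}(z,\mathcal C)\le\frac13$. Choose a construction interval of length $\ell\in[\delta,3\delta)$ containing a point of $\mathcal C$ nearest to $z$. The concentric circle of radius $\ell$ separates $\mathcal C$ and stays at distance at least $\ell/2$ from it.

Join $z$ to this circle by moving a distance $\delta$ vertically away from $\mathbb R$, and then straight to the top or bottom of the circle on the same side. We obtain an essential loop through $z$ of Euclidean length $O(\delta)$, at distance at least $\delta/2$ from $\mathcal C$. The hyperbolic density is at most $2/\operatorname{dist}(\cdot,\mathcal C)$, so this loop has bounded hyperbolic length. The remaining points of the surface lie in a compact set.

## 6. Reflection groups

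Let $E\subset\mathbb T$ be closed, with infinitely many complementary arcs $I_i$, called *gaps*. Let $H_i$ be the open half-plane with ideal boundary $I_i$, and let $\gamma_i$ be its boundary geodesic. Put $P=\mathbb D\setminus\bigcup H_i$. Call $E$ *separated* if $\inf_{i\ne j}d(\gamma_i,\gamma_j)>0$.

If $E$ is separated, Poincaré's polygon theorem shows that the reflections $\sigma_i$ in the $\gamma_i$ generate a discrete group $W_E$. The tiles $gP$, $g\in W_E$, form a locally finite tiling of $\mathbb D$ whose adjacency graph is a tree. The folding map $\mathbb D\to P$ is $1$-Lipschitz, so
$$d(z,W_Eo)=d(z,go)\qquad(o\in P,\ z\in gP).\tag{14}$$
Let $G_E$ be the orientation-preserving subgroup, which has index two. For this group, $\rho$ differs from $d(\cdot,W_Eo)$ by a bounded amount.

**Lemma 4.**

1. *If two gaps have normalized lengths $\ell,\ell'\le\frac14$ and are at normalized arc distance $D$, then their geodesics satisfy $e^{d(\gamma,\gamma')}\ge D/\ell$.*
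2. *If $E$ is separated and can be covered by $N(\delta)$ arcs of length $\delta$, then $G_E$ satisfies $V(R)\le C\sum_{0\le n\le R+C}N(e^{-n})$.*
3. *If $E$ is separated and $\varphi$ is a quasiconformal self-map of $\mathbb D$, then $E^*=\varphi(E)$ is separated, and $G_E$ is quasiconformally conjugate to $G_{E^*}$.*

*Proof.* (1) By the cross-ratio formula, $\sinh^2(d(\gamma,\gamma')/2)$ is the product of the chords of the two intervening arcs, divided by the product of the chords of the two gaps. The former chords are at least $4D$ and $4\ell'$. The latter are at most $2\pi\ell$ and $2\pi\ell'$. Hence
$$e^d\ge4\sinh^2(d/2)\ge\frac{16D}{\pi^2\ell}\ge \frac D\ell.$$

(2) Let $z\in P\setminus\{0\}$. The geodesic through $z$ perpendicular to the radius cuts off a closed arc within distance $C(1-|z|)$ of $z$. This arc meets $E$, since otherwise $z$ would lie in some $H_i$. Thus $\operatorname{dist}(z,E)\le C(1-|z|)$.

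So the part of $P$ where $e^{-n-1}<1-|z|\le e^{-n}$ has area at most $CN(e^{-n})$. By (14), $V(R)\le2\operatorname{area}(P\cap B(0,R+C))$, and the bound follows.

(3) Quasiconformal maps distort cross-ratios in a controlled way, so $E^*$ is separated.

For small $c>0$, the $c$-neighbourhoods $H_i^+$ of the $H_i$ have disjoint closures in $\mathbb D$. In a suitable upper half-plane coordinate,
$$H_i=\{0<\arg z<\pi/2\},\qquad H_i^+=\{0<\arg z<\theta_0\},$$
where $\theta_0>\pi/2$ depends only on $c$. Map $H_i^+$ onto $\{\pi/2<\arg z<\theta_0\}$ by keeping $|z|$ and changing $\arg z$ by an increasing affine map. Use the identity outside $\bigcup H_i^+$.

This defines a quasiconformal map $\Psi_E:\mathbb D\to\operatorname{int}P$. The Euclidean diameters of the $H_i^+$ tend to $0$, so $\Psi_E$ extends to a homeomorphism of the closures. The extension fixes $E$ and maps $I_i$ onto $\gamma_i$.

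The map $\Psi_{E^*}\circ\varphi\circ\Psi_E^{-1}$ takes $P$ to the polygon of $E^*$ and takes sides to corresponding sides. Extend it by reflections. The result is a homeomorphism of $\mathbb D$ conjugating $G_E$ to $G_{E^*}$. It is uniformly quasiconformal off a locally finite family of geodesics, hence quasiconformal. ∎

## 7. Proof of Theorem C

We construct a group with small exponent of convergence that is quasiconformally conjugate to a group with $h\le\frac12$.

**The set.** We may assume $s<1$. Fix an integer $N\ge16/s$ and a large odd integer $b$. A word $w$ in the digits $0,\dots,b-1$ determines a closed $b$-adic arc $[w]$. Write $|w|$ for the number of digits of $w$. Let $*$ be the middle digit, and put
$$S(w)=1+N\cdot\#\{\text{digits of }w\text{ other than }*\}-\#\{\text{digits of }w\text{ equal to }*\}.$$

Call $w$ *alive* if $S\ge1$ on all its prefixes, including $w$ itself. Call $w$ *terminal* if $S(w)=0$ and all its proper prefixes are alive. Terminal words end in $*$. Let $E$ be $\mathbb T$ minus the interiors of the arcs $[w]$ with $w$ terminal.

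If $uv$ is terminal and $|v|=i\ge1$, then $S(u)\ge1$. So $v$ has fewer than $i/N$ digits other than $*$. Consequently, for fixed $u$,
$$\#\{v:\ |v|=i,\ uv\text{ terminal}\}\le2^ib^{i/N}.\tag{15}$$

**The dimension is at most $s$.** Let $w=uv$ and $w'=uv'$ be distinct terminal words with longest common prefix $u$. Put $i=|v|$ and $i'=|v'|$, and suppose $i\ge i'$. Then $i'\ge1$. Also $i\ge2$, since otherwise $v=v'=*$.

Let $x$ be the first digit of $v$. After $x$, a digit $*$ occurs in $v$, with at most $i/N$ other digits in between. So $[w]$ lies in the middle child of a $b$-adic subarc of $[ux]$ of length at least $b^{-|u|-1-i/N}$.

The arc $[w']$ misses the interior of $[ux]$. Its distance from $[w]$ is therefore at least $\frac13b^{-|u|-1-i/N}$. By Lemma 4(1),
$$e^{d(\gamma_w,\gamma_{w'})}\ge\tfrac13b^{\,i-1-i/N}\ge\tfrac13b^{\,i/4}\ge\tfrac13b^{(i+i')/8}.$$
The last bound is symmetric in $w$ and $w'$, and it shows that $E$ is separated for large $b$.

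Given $w$ and $i$, the prefix $u$ is determined. So (15) gives, for $b$ large enough and every terminal $w$,
$$\sum_{w'\ne w}e^{-s\,d(\gamma_w,\gamma_{w'})}\le3\sum_{i\ge1}b^{-si/8}\sum_{i'\ge1}\big(2b^{-s/16}\big)^{i'}\le\frac12.\tag{16}$$
Fix such a $b$. Since $d(\gamma_w,\gamma_{w'})\le d(0,\gamma_w)+d(0,\gamma_{w'})$, we also have $\sum_we^{-s\,d(0,\gamma_w)}<\infty$.

Note that $0\in P$. For a reduced product $g=\sigma_{w_1}\cdots\sigma_{w_n}$, the geodesic from $0$ to $g0$ crosses the tiles $\sigma_{w_1}\cdots\sigma_{w_k}P$ in order. Hence
$$d(0,g0)\ge d(0,\gamma_{w_1})+\sum_{k<n}d(\gamma_{w_k},\gamma_{w_{k+1}}).$$
Together with (16), this gives $\sum_{g\in W_E}e^{-s\,d(0,g0)}<\infty$.

The set $L_c(G_E)$ is a countable union of limsup sets of arcs of length $O(e^{-d(0,g0)})$. Therefore $\dim L_c(G_E)\le s$.

**The doubling measure.** Let $m$ be the Bernoulli measure on $\mathbb T$ that gives the digit $*$ weight $1-\eta$ and every other digit weight $\eta/(b-1)$. The first and last digits have equal weights. So adjacent $b$-adic arcs of the same generation have uniformly comparable masses, and $m$ is doubling.

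For small $\eta>0$,
$$\sum_{\substack{w\text{ alive}\\|w|=n}}m([w])^{1/2}\le\sum_{|w|=n}2^{S(w)-1}m([w])^{1/2}=\Big(\tfrac12\sqrt{1-\eta}+2^N\sqrt{(b-1)\eta}\Big)^n\le\Big(\frac34\Big)^n.$$
Thus the sum of $m([w])^{1/2}$ over all alive words is at most $4$.

Every point of $E$ has an expansion all of whose prefixes are alive. (For an endpoint of a gap, use the expansion from outside the gap.) So for $0<\delta<1$, the set $E$ is covered by the maximal alive arcs of mass at most $\delta$. Each of these has mass at least $c\delta$, so there are at most $C\delta^{-1/2}$ of them.

Write $m=\mu_\varphi$ and $E^*=\varphi(E)$. Then $E^*$ is covered by $C\delta^{-1/2}$ arcs of length $\delta$. By Lemma 4, $h(G_{E^*})\le\frac12$, and some quasiconformal map $\Phi$ conjugates $G_E$ to $G_{E^*}$.

By Theorem A, $L_c(G_{E^*})$ carries a doubling measure $\mu_\psi$. By equation (1), $L_c(G_E)$ carries the doubling measure $\mu_{\psi\circ\Phi}$. ∎

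## 8. Proof of Theorem D

**The group.** Choose odd integers $5\le b_1\le b_2\le\cdots$ tending to infinity so slowly that
$$\frac R{2b_{\lfloor R\rfloor}^2}-\beta(R)\to+\infty.$$
This is possible because $\beta(R)=o(R)$.

Start with $\mathbb T$. At stage $k$, cut each surviving arc into $b_k$ equal closed arcs and discard the interior of the middle one. Let $E$ be the limiting set. The arcs of stage $k$ have length $\ell_k=(b_1\cdots b_k)^{-1}$, and the surviving ones have total length
$$\pi_k=\prod_{i\le k}(1-1/b_i)\le e^{-k/b_k}.$$

By Lemma 4(1), a gap of stage $k$ and any other gap of stage at most $k$ satisfy
$$e^{d(\gamma,\gamma')}\ge(b_k-1)/2.\tag{17}$$
So $E$ is separated. Put $G=G_E$, and note that $0\in P$.

**Growth.** For large $R$, let $k$ be maximal with $\ell_k\ge e^{-R/2}$. Lemma 4(2) gives
$$V(R)\le C(e^{R/2}+\pi_ke^R).$$
We have $k+1\le R$ and $(k+1)\log b_{k+1}>R/2$. Hence $k/b_k\ge R/(2b_{\lfloor R\rfloor}^2)-1$, and
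$$V(R)\le C\exp\Big(R-\frac R{2b_{\lfloor R\rfloor}^2}\Big)=o\big(e^{R-\beta(R)}\big).$$
The quotient of $\mathbb D$ by a group of the second kind contains a half-plane, which forces $V(R)\ge ce^R$. So $G$ is of the first kind.

**Distant discs meet at most two tiles.** Fix $L$. If a closed disc of radius $L$ meets three tiles, then it meets two sides of one tile. After applying an element of $W_E$, its centre lies within distance $L$ of two sides of $P$.

By (17), only finitely many pairs of sides can occur. For each pair, the possible centres form a compact set, since the two sides have no common endpoint. So a disc of radius $L$ meets at most two tiles whenever $\rho$ is large enough at its centre.

**A drift inequality.** Let $\mu$ be doubling, and put $t=\alpha_0/4$, with $\alpha_0$ as in (2). Define
$$\Lambda_q(z)=\frac{(1-|z|^2)(1-|q|^2)}{|1-\bar qz|^2}=\cosh^{-2}\frac{d(z,q)}2,\qquad \Lambda=\max_{q\in W_E0}\Lambda_q.$$
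Then $\Lambda\asymp e^{-\rho}$. By (14), $\Lambda=\Lambda_{g0}$ on the tile $gP$.

Let $I$ be a dyadic arc, let $I'$ be a descendant $T$ generations later, and let $\xi\in I'$. Write $q=|q|\zeta$ with $\zeta\in\mathbb T$. Since $|1-\bar qz|\ge\max(1-|q|,1-|z|)$, we have
$$|\xi-\zeta|\le C|1-\bar qz_{I'}|.$$
Also $|1-\bar qz_I|\le|1-\bar qz_{I'}|+C|I|$. Therefore
$$\frac{\Lambda_q(z_{I'})}{\Lambda_q(z_I)}\le C\,2^{-T}\Big(1+\frac{|I|}{|\xi-\zeta|}\Big)^2.$$

Because $2t<\alpha_0$, (2) gives $\int_I(1+|I|/|\xi-\zeta|)^{2t}d\mu(\xi)\le C\mu(I)$. Summing over the descendants $I'$, we get
$$\sum_{I'}\mu(I')\Lambda_q(z_{I'})^t\le C_2\,2^{-tT}\mu(I)\Lambda_q(z_I)^t,\tag{18}$$
where $C_2$ does not depend on $I$, $q$ or $T$. Fix $T$ with $2C_22^{-tT}\le1$.

All the points $z_{I'}$ lie in a disc about $z_I$ of some radius $L(T)$. There is $y_0>0$ such that this disc meets at most two tiles whenever $\Lambda(z_I)^t<y_0$. In that case $\Lambda^t\le\Lambda_{q_1}^t+\Lambda_{q_2}^t$ on the disc, for two points $q_1,q_2\in W_E0$. Since $\Lambda_{q_i}\le\Lambda$, inequality (18) gives
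$$\sum_{I'}\mu(I')\Lambda(z_{I'})^t\le\mu(I)\Lambda(z_I)^t\qquad\text{whenever }\Lambda(z_I)^t<y_0.$$

**Conclusion.** Let $I_n(\xi)$ be the dyadic arc of generation $nT$ containing $\xi$. By the last inequality,
$$\min\big(\Lambda(z_{I_n(\xi)})^t,\ y_0\big)$$
is a nonnegative supermartingale with respect to $\mu$. It therefore converges $\mu$-almost everywhere.

If the limit is $0$, then $\rho(r\xi)\to\infty$ as $r\to1$, so $\xi\notin L_c(G)$. If the limit is positive, then $\rho$ is bounded on the radius to $\xi$. Thus $\rho$ is bounded on the radius to $\mu$-almost every point of $L_c(G)$.

On the other hand, $P$ is unbounded, so there are points $w_i$ with $\rho(w_i)\to\infty$. Applying Lemma 1 to each $w_i$ shows that $\rho$ is unbounded on the radius to $\mu$-almost every point of $L_c(G)$. Hence $\mu(L_c(G))=0$. ∎
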